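\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\TP}{\mathbb{TP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pn}[1]{\llfloor #1\rrfloor}

\title{Tropical Projections without Compactness and a Tropical Bunt--Motzkin Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo proved that on a compact tropically convex set, the $B^p$-pseudodistances from a given point, $1\le p<\infty$, have one and the same unique minimizer, and conjectured that closedness can replace compactness. We turn this theorem into an equivalence. Over any compact metrizable space, an arbitrary set has Luo's property if and only if it is closed, tropically convex and has continuous envelopes. The two exponents $1$ and $\infty$ already force tropical convexity. Over a general base space the same holds if the set is separable or the projection is Borel measurable. We show that the conjecture fails over every infinite base space, and we find the exact substitute for compactness: all nonempty closed tropically convex subsets of a closed tropically convex set admit projections if and only if its bounded subsets satisfy one half of the Arzel\`a--Ascoli condition.
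\end{abstract}

\maketitle

\section{Introduction}
This paper asks which subsets of a tropical projective space admit tropical projections. Three lines of work are involved.

\begin{enumerate}
\item \emph{Projectors in idempotent analysis.} A min-plus semimodule that is stable under arbitrary infima has a canonical projector, which sends a vector to its least majorant. Cohen, Gaubert and Quadrat \cite{CGQ04} showed that this majorant is a nearest point for Hilbert's projective metric; see also \cite{JSY07,AGNS11}. For spaces of continuous functions, stability under infima is much stronger than closedness.

\item \emph{$B$-pseudonorms.} Luo \cite{Luo18} introduced a family of asymmetric norms that single out one nearest point in a compact tropically convex set. They have since been used in finite-dimensional location problems \cite{Com23,SY26}, where Com\u{a}neci emphasized the role of their monotonicity.

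\item \emph{Chebyshev sets.} By the Bunt--Motzkin theorem, a subset of Euclidean space in which every point has a unique nearest point is convex. In Hilbert space this remains true when the nearest point map is continuous \cite{Asp69}; see the survey \cite{FM15}. Without continuity it fails even in $\ell^2$, as Bardamov and Skvortsov recently showed \cite{BS26}.
\end{enumerate}

Let $X$ be a locally compact Hausdorff space and $BC(X)$ the space of bounded continuous real functions on $X$. The tropical projective space $\TP(X)$ is $BC(X)$ modulo constants, with the tropical norm $\Vert[f]\Vert=\sup f-\inf f$. Given a measure $\mu$ as in Section~\ref{S:prelim}, the lower $B^p$-pseudonorm is
\[
\pn{[f]}_p=\Vert f-\inf f\Vert_p\qquad(1\le p\le\infty),
\]
so that $\pn{\cdot}_\infty$ is the tropical norm. A set $T\subseteq\TP(X)$ is lower tropically convex if $\widehat T=\{f\mid[f]\in T\}$ is stable under taking the minimum of two functions. We write $\Pi_p(T,\gamma)$ for the set of minimizers of $\alpha\mapsto\pn{\alpha-\gamma}_p$ on $T$.

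The main theorem of \cite{Luo18} (Theorem~4.6 there) shows that a nonempty compact lower tropically convex set $T$ has the following property.
\begin{equation}\label{E:L}\tag{L}
\text{For each $\gamma$ there is $\pi(\gamma)\in T$ with $\Pi_p(T,\gamma)=\{\pi(\gamma)\}$ for all $p\in[1,\infty)$.}
\end{equation}
In a remark following that theorem, Luo conjectured that it suffices for $T$ to be closed rather than compact. Our main result assumes neither compactness nor convexity. It uses the envelope of $h\in BC(X)$, which is the pointwise infimum of $\{f\in\widehat T\mid f\ge h\}$ on the Stone--\v{C}ech compactification $\beta X$.

\medskip
(\textbf{A Restatement of Theorem~\ref{T:main} and Corollary~\ref{C:BM}})
Let $T\subseteq\TP(X)$ be nonempty and separable; separability is automatic if $X$ is compact and metrizable. The following are equivalent:
\begin{itemize}
\item $T$ has property \eqref{E:L};
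\item for each $\gamma$, the set $\Pi_1(T,\gamma)$ is a singleton contained in $\Pi_\infty(T,\gamma)$;
\item $T$ is closed and lower tropically convex, and all its envelopes are continuous.
\end{itemize}
\medskip

The substantial part is that the second condition forces tropical convexity. We are not aware of an earlier result of this kind, even for finite $X$. In contrast with separable Hilbert space, no continuity of the projection has to be assumed. We show that a failure of convexity makes the projection jump, that each jump produces further jumps nearby, and that this contradicts Baire's theorem. We also obtain the following.

\begin{enumerate}
\item For nonseparable $T$ the same conclusion holds if $X$ is discrete, if the projection is Borel measurable, or if it does not depend on $\mu$ (Theorem~\ref{T:main} and Corollary~\ref{C:BM}). We do not know whether it holds with no such condition.
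\item Luo's conjecture is true if and only if $X$ is finite. For every infinite $X$ there is a proper closed lower tropically convex set in which no outside point has a nearest point, for any $p\in[1,\infty]$ (Theorem~\ref{T:conj}).
\item Compactness of a closed bounded set amounts to two one-sided equicontinuity conditions. One of them suffices for \eqref{E:L}, without boundedness, and it is necessary if \eqref{E:L} is to pass to closed tropically convex subsets (Theorem~\ref{T:half}).
\item A closed set that is both lower and upper tropically convex always has nearest points in the tropical norm (Proposition~\ref{P:both}).
\end{enumerate}

Section~\ref{S:prelim} translates the minimization problems into statements about majorants. Section~\ref{S:main} proves the characterization, and Section~\ref{S:closed} treats closed sets. All results have versions for upper tropical convexity (stability of $\widehat T$ under maxima), obtained by replacing $T$ with $-T$.

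\section{Preliminary Analysis of Majorants}\label{S:prelim}

A Borel probability measure on $X$ is \emph{admissible} if every function in $BC(X)$ that is constant almost everywhere is constant. Up to normalization this is the standing assumption of \cite{Luo18}. We fix an admissible $\mu$ and write $\int f$ for $\int_Xf\,d\mu$. A nonzero nonnegative function in $BC(X)$ then has positive integral. Hence, for $u,v\in BC(X)$,
\begin{equation}\label{E:strict}
0\le u\le v,\ u\ne v\quad\Longrightarrow\quad\Vert u\Vert_p<\Vert v\Vert_p\qquad(1\le p<\infty),
\end{equation}
and $\Vert u\Vert_p$ tends to $\Vert u\Vert_\infty=\sup|u|$ as $p\to\infty$.

We give $BC(X)$ the uniform norm and identify it with $C(\beta X)$. We write $u^+=\max(u,0)$. A set $T\subseteq\TP(X)$ is closed if and only if $\widehat T$ is closed.

\begin{definition}
Let $T\subseteq\TP(X)$ be nonempty and $h\in BC(X)$. The set of \emph{majorants} of $h$ is $M_T(h)=\{f\in\widehat T\mid f\ge h\}$. The \emph{envelope} of $h$ is the function
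\[
e_{T,h}(\xi)=\inf\{f(\xi)\mid f\in M_T(h)\},\qquad\xi\in\beta X.
\]
We call $T$ \emph{lower projectable} if $M_T(h)$ has a least element for every $h$.
\end{definition}

\begin{lemma}\label{L:lift}
For $p\in[1,\infty]$, the map $f\mapsto[f]$ is a bijection from the set of minimizers of $\Vert f-h\Vert_p$ on $M_T(h)$ onto $\Pi_p(T,[h])$. Each such minimizer satisfies $\inf(f-h)=0$.
\end{lemma}

\begin{proof}
Each $\alpha\in T$ has exactly one representative $f$ with $\inf(f-h)=0$, and $\Vert f-h\Vert_p=\pn{\alpha-[h]}_p$. Its other representatives in $M_T(h)$ are $f+c$ with $c>0$, and they are strictly farther from $h$.
\end{proof}

\begin{lemma}\label{L:least}
Let $T$ be nonempty and $h\in BC(X)$.
\begin{enumerate}
\item If $M_T(h)$ has a least element $f$, then $\Pi_p(T,[h])=\{[f]\}\subseteq\Pi_\infty(T,[h])$ for all $p<\infty$.
\item If $T$ is lower tropically convex and $\Pi_p(T,[h])\neq\emptyset$ for some $p<\infty$, then $M_T(h)$ has a least element.
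\item If $T$ is closed and lower tropically convex, then $M_T(h)$ has a least element if and only if $e_{T,h}$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{L:lift} and \eqref{E:strict}. For (2), let $f$ minimize $\Vert f-h\Vert_p$ on $M_T(h)$. If $g\in M_T(h)$, then $\min(f,g)\in M_T(h)$, so $\min(f,g)=f$ by \eqref{E:strict}.

For (3), a least element equals the envelope. Conversely, suppose that $e=e_{T,h}$ is continuous. We use Dini's argument. For $\epsilon>0$, the open sets $\{f<e+\epsilon\}$ with $f\in M_T(h)$ cover $\beta X$. The minimum of the functions in a finite subcover lies in $M_T(h)$ and is within $\epsilon$ of $e$. Since $\widehat T$ is closed, $e\in M_T(h)$.
\end{proof}

\section{A Characterization of Sets with Tropical Projections}\label{S:main}

\subsection{The Main Theorem}

\begin{theorem}\label{T:main}
For an arbitrary nonempty subset $T$ of $\TP(X)$, the following are equivalent.
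\begin{enumerate}
\item $T$ is closed and lower tropically convex, and $e_{T,h}$ is continuous for every $h$.
\item $T$ is lower projectable.
\item There is a nonexpansive map $\pi:\TP(X)\to T$ with $\Pi_p(T,\gamma)=\{\pi(\gamma)\}\subseteq\Pi_\infty(T,\gamma)$ for all $\gamma$, all $p\in[1,\infty)$ and all admissible measures.
\item For each $\gamma$, some point of $T$ lies in $\Pi_1(T,\gamma)$ for all admissible measures.
\item For the measure $\mu$ and some $q\in(1,\infty]$, there is a continuous map $\pi$ with $\Pi_1(T,\gamma)=\{\pi(\gamma)\}\subseteq\Pi_q(T,\gamma)$ for all $\gamma$.
\item For the measure $\mu$, there is a map $\pi$ that sends separable sets to separable sets, with $\Pi_1(T,\gamma)=\{\pi(\gamma)\}\subseteq\Pi_\infty(T,\gamma)$ for all $\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
The last two implications use Propositions~\ref{P:jump} and~\ref{P:nojump}, which are proved in the next subsection.

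(1)$\Rightarrow$(2): This is Lemma~\ref{L:least}(3).

(2)$\Rightarrow$(1) and (3): Let $Ph$ be the least element of $M_T(h)$. The map $P$ is order preserving and commutes with adding constants, so
\begin{equation}\label{E:nonexp}
\inf(h-h')\le Ph-Ph'\le\sup(h-h').
\end{equation}
Thus $P$ is continuous, and its fixed point set $\widehat T$ is closed. If $f,g\in\widehat T$, then $P(\min(f,g))$ lies below both $f$ and $g$, so it equals $\min(f,g)$. Also $e_{T,h}=Ph$. This proves (1). By \eqref{E:nonexp} and Lemma~\ref{L:least}(1), the map $\pi([h])=[Ph]$ satisfies (3).

(3)$\Rightarrow$(4), (5) and (6): This is immediate.

(4)$\Rightarrow$(2): Let $[f]$ be the given point for $\gamma=[h]$, with $\inf(f-h)=0$, and let $g\in M_T(h)$. For $\epsilon>0$, the measure $((f-g)^++\epsilon)\mu$ is admissible after normalization. By Lemma~\ref{L:lift},
\[
\int(f-g)\bigl((f-g)^++\epsilon\bigr)\le0.
\]
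Letting $\epsilon\to0$ gives $(f-g)^+=0$. So $f$ is the least element of $M_T(h)$.

(5)$\Rightarrow$(2) and (6)$\Rightarrow$(2): Let $Ph$ be the representative of $\pi([h])$ with $\inf(Ph-h)=0$. The map $[u]\mapsto u-\inf u$ from $\TP(X)$ to $BC(X)$ is continuous, so $Ph$ is a continuous function of the pair $(h,\pi([h]))$. Under (5), $P$ is therefore continuous, and the jump function $j$ of Definition~\ref{D:jump} vanishes. Under (6), $P$ sends separable sets to separable sets, and $j$ vanishes by Proposition~\ref{P:nojump}. In both cases Proposition~\ref{P:jump} shows that $Ph\le g$ for all $g\in M_T(h)$.
\end{proof}

\begin{remark}
The map $P$ is the canonical projector of \cite{CGQ04}. The step (4)$\Rightarrow$(2) is the familiar link between least elements and simultaneous minimization of positive linear functionals; compare \cite{CV72}. In the next subsection we move a point away from the set while keeping its nearest point fixed. This idea comes from the theory of suns in approximation theory; see \cite{FM15}.
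\end{remark}

\subsection{Fibers and Jumps of the $B^1$-Projection}\label{SS:jumps}

Throughout this subsection we fix $q\in(1,\infty]$ and assume only that, for every $\gamma$, the set $\Pi_1(T,\gamma)$ is a singleton contained in $\Pi_q(T,\gamma)$. By Lemma~\ref{L:lift}, $M_T(h)$ has a unique element $Ph$ of least integral, and $Ph$ also minimizes $\Vert f-h\Vert_q$ over $f\in M_T(h)$. Put $F(h)=\int Ph$.

\begin{lemma}\label{L:fiber}
\leavevmode
\begin{enumerate}
\item $|F(h)-F(h')|\le\Vert h-h'\Vert_\infty$.
\item If $h\le h'\le Ph$, then $Ph'=Ph$.
\item For each $k\in BC(X)$, the sets $\{h\mid Ph\ge k\}$ and $\{h\mid Ph=k\}$ are closed.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $F$ is order preserving and $F(h+c)=F(h)+c$ for constants $c$, which gives (1). For (2), note that $Ph\in M_T(h')\subseteq M_T(h)$.

For (3), let $h_n\to h$ with $Ph_n\ge k$. By (2) we have $F(\max(h_n,k))=F(h_n)$, so $F(\max(h,k))=F(h)$ by (1). Thus $P(\max(h,k))$ is an element of $M_T(h)$ of least integral. By uniqueness it equals $Ph$, and so $Ph\ge k$. If $Ph_n=k$ for all $n$, then also $\int Ph=\int k$ by (1), and hence $Ph=k$.
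\end{proof}

\begin{lemma}\label{L:key}
Let $f=Ph$, $g\in M_T(h)$ and $N=\{x\in X\mid g(x)<f(x)\}$.
\begin{enumerate}
\item If $q<\infty$, then $\int_N(f-h)^{q-1}(f-g)\le\int((g-f)^+)^q$.
\item If $q=\infty$, then $f-h\le\sup(g-f)$ on $N$. Moreover,
\begin{equation}\label{E:sym}
\sup(f-g)\le\sup(g-f).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda>1$ let $w=\min(f-h,\lambda(f-g)^+)$. Since $g\ge h$, we have $(f-g)^+\le w\le f-h$. Hence $g\in M_T(f-w)$, and $P(f-w)=f$ by Lemma~\ref{L:fiber}(2). Therefore
\begin{equation}\label{E:compare}
\Vert w\Vert_q\le\Vert w+g-f\Vert_q.
\end{equation}
Outside $N$ we have $w=0$ and $w+g-f=(g-f)^+$. On $N$ we have
\[
0\le w+g-f\le(1-1/\lambda)w,
\]
and $w$ increases to $f-h$ as $\lambda\to\infty$.

If $q<\infty$, then $(w+g-f)^q\le w^q-w^{q-1}(f-g)$ on $N$. So \eqref{E:compare} gives $\int_Nw^{q-1}(f-g)\le\int((g-f)^+)^q$, and (1) follows by monotone convergence.

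If $q=\infty$, put $a=\sup(g-f)$. We have $a\ge0$ because $\int g\ge\int f$. By \eqref{E:compare}, $\sup w\le\max\{(1-1/\lambda)\sup w,\,a\}$, so $\sup w\le a$. Letting $\lambda\to\infty$ gives $f-h\le a$ on $N$. Finally, $f-g\le f-h\le a$ on $N$ and $f-g\le0\le a$ elsewhere, which is \eqref{E:sym}.
\end{proof}

\begin{definition}\label{D:jump}
The \emph{jump} of $P$ at $h$ is
\[
j(h)=\inf_{t>0}\ \sup\bigl\{\sup(Ph-Ph')\bigm|\Vert h'-h\Vert_\infty\le t\bigr\}\in[0,\infty].
\]
\end{definition}

\begin{proposition}\label{P:jump}
Let $f=Ph$ and $g\in M_T(h)$, and suppose that $0<c<\sup(f-g)$. Then there is $h^*$ with $Ph^*=f$ and $j(h^*)\ge c$. If $q=\infty$, we may also require
\[
\Vert h^*-h\Vert_\infty\le\sup(g-f)-c.
\]
\end{proposition}

\begin{proof}
Choose $x_0\in X$ with $f(x_0)-g(x_0)>c$. Choose $b\in BC(X)$ with $0\le b\le1$ and $b(x_0)=1$ that vanishes wherever $f-g\le c$. The set
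\[
I=\{t\ge0\mid P(h-tb)=f\}
\]
contains $0$ and is closed by Lemma~\ref{L:fiber}(3). For $t\in I$, apply Lemma~\ref{L:key} to $h-tb$ and $g$. If $q<\infty$, we get
\[
t^{q-1}\int b^{q-1}(f-g)\le\int((g-f)^+)^q,
\]
where the integral on the left is positive. If $q=\infty$, we get
\[
c+t\le f(x_0)-h(x_0)+t\le\sup(g-f).
\]
In both cases $I$ is bounded. Let $t^*=\max I$ and $h^*=h-t^*b$. Then $Ph^*=f$, and the required estimate holds when $q=\infty$.

Now let $t>t^*$ and $f_t=P(h-tb)$, so that $f_t\ne f$. If we had $f_t\ge h^*$, Lemma~\ref{L:fiber}(2) would give $f_t=Ph^*=f$. So $f_t(x)<h^*(x)$ for some $x\in X$. Since $f_t\ge h-tb$, this forces $b(x)>0$. Consequently
\begin{equation}\label{E:drop}
f_t(x)<h^*(x)\le g(x)<f(x)-c.
\end{equation}
Letting $t$ decrease to $t^*$ gives $j(h^*)\ge c$.
\end{proof}

\begin{lemma}\label{L:replicate}
Let $q=\infty$ and $j(h)>c>0$. Then every neighborhood of $h$ contains a function $h^*$ with $j(h^*)>c$ and $\Vert Ph^*-Ph\Vert_\infty>c$.
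\end{lemma}

\begin{proof}
Let $f=Ph$, and take any $t>0$ with $c+4t<j(h)$. There is $h'$ with $\Vert h'-h\Vert_\infty\le t$ such that $f'=Ph'$ satisfies
\[
m:=\sup(f-f')>c+4t.
\]
Since $f'+t\in M_T(h)$, inequality \eqref{E:sym} gives $\sup(f'-f)\ge m-2t$.

We now exchange the roles of $f$ and $f'$. The function $g=f+t$ lies in $M_T(h')$, and
\[
\sup(f'-g)\ge m-3t,\qquad\sup(g-f')=m+t.
\]
Apply Proposition~\ref{P:jump} to $h'$ and $g$, with $m-4t$ in place of $c$. It yields $h^*$ with $Ph^*=f'$, $j(h^*)\ge m-4t>c$ and $\Vert h^*-h'\Vert_\infty\le5t$. Thus $\Vert h^*-h\Vert_\infty\le6t$ and $\Vert Ph^*-Ph\Vert_\infty\ge m>c$. As $t$ can be arbitrarily small, the lemma follows.
\end{proof}

\begin{proposition}\label{P:nojump}
If $q=\infty$ and $P$ sends separable sets to separable sets, then $j=0$ everywhere.
\end{proposition}

\begin{proof}
Suppose that $j>c>0$ at some point. Starting from this point and applying Lemma~\ref{L:replicate} repeatedly, we obtain a nonempty countable set $E\subseteq\{j>c\}$ with the following property:
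\begin{equation}\label{E:E}
\text{each $h\in E$ is a limit of points $h^*\in E$ with $\Vert Ph^*-Ph\Vert_\infty>c$.}
\end{equation}
The closure $Z$ of $E$ is complete and separable. Let $D$ be a countable dense subset of $P(Z)$. For $k\in D$, the set
\[
Z_k=\{h\in Z\mid h\le k+c/4,\ \ Ph\ge k-c/4\}
\]
is closed by Lemma~\ref{L:fiber}(3). These sets cover $Z$, since $h\in Z_k$ whenever $\Vert Ph-k\Vert_\infty\le c/4$.

If $h\in Z_k$, then $g=k+c/4$ lies in $M_T(h)$ and $\sup(g-Ph)\le c/2$. By \eqref{E:sym} we get $\Vert Ph-g\Vert_\infty\le c/2$. So $P(Z_k)$ has diameter at most $c$. By Baire's theorem, some $Z_k$ has nonempty interior in $Z$. This interior meets $E$, which contradicts \eqref{E:E}.
\end{proof}

\subsection{The Tropical Version of the Bunt--Motzkin Theorem}

Property \eqref{E:L} implies $\pi(\gamma)\in\Pi_\infty(T,\gamma)$, by letting $p\to\infty$. The next corollary therefore contains a converse of Luo's theorem.

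\begin{corollary}\label{C:BM}
Suppose that $\Pi_1(T,\gamma)=\{\pi(\gamma)\}\subseteq\Pi_\infty(T,\gamma)$ for all $\gamma$. Then $T$ satisfies all the conditions of Theorem~\ref{T:main} in each of the following cases:
\begin{enumerate}
\item $T$ is separable;
\item $\pi$ is Borel measurable;
\item $X$ is discrete.
\end{enumerate}
In particular, if $X$ is compact and metrizable, for instance a metric graph, then a nonempty set $T$ has property \eqref{E:L} if and only if it is closed and lower tropically convex and all its envelopes are continuous.
\end{corollary}

\begin{proof}
In case (1), condition (6) of Theorem~\ref{T:main} holds. This also gives the last assertion, because $\TP(X)$ is separable when $X$ is compact and metrizable.

In case (2), condition (6) holds by the classical fact that a Borel map $\pi$ from a Polish space $Z$ to a metric space has separable range. We recall the argument. A nonseparable range contains a uniformly separated set $D$ of cardinality $\aleph_1$. All subsets of $D$ are closed. So for any injection $\iota:D\to\R$, the map $\iota\circ\pi$ is Borel on the Borel set $\pi^{-1}(D)$, and $\iota(D)$ is analytic. Uncountable analytic sets contain Cantor sets \cite{Kec95}, so choosing $\iota(D)$ inside a Bernstein set gives a contradiction.

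In case (3), use the notation of Subsection~\ref{SS:jumps} with $q=\infty$. If $T$ is not lower projectable, the hypothesis of Proposition~\ref{P:jump} holds for some $h$, $g$ and $c$. Run its proof with $b$ the indicator function of $x_0$, and put $h_n=h^*-b/n$. By \eqref{E:drop}, $Ph_n(x_0)<f(x_0)-c$. The functions $Ph_n$ are uniformly bounded, since $\Vert Ph_n-h_n\Vert_\infty\le\Vert f-h_n\Vert_\infty$.

Suppose that $Ph_n(y)\ge s$ for infinitely many $n$. Apply Lemma~\ref{L:fiber}(3) to the function $k$ equal to $s$ at $y$ and to $h^*-1$ elsewhere. It gives $f(y)\ge s$. Hence $\limsup Ph_n\le f$ pointwise. By Fatou's lemma,
\[
\limsup F(h_n)\le F(h^*)-c\,\mu(\{x_0\})<F(h^*),
\]
which contradicts Lemma~\ref{L:fiber}(1).
\end{proof}

In the compact case, any second exponent will do.

\begin{corollary}
Fix $q\in(1,\infty]$. Let $T\neq\emptyset$ be compact, or closed with $X$ finite. Then $T$ is lower tropically convex if and only if, for every $\gamma$, the set $\Pi_1(T,\gamma)$ is a singleton contained in $\Pi_q(T,\gamma)$.
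\end{corollary}

\begin{proof}
In both cases the sets $\{\alpha\in T\mid\pn{\alpha-\gamma}_1\le r\}$ are compact, so $\Pi_1(T,\gamma)\neq\emptyset$. Necessity now follows from Lemma~\ref{L:least}. Conversely, write $\Pi_1(T,\gamma)=\{\pi(\gamma)\}$ and let $\gamma_n\to\gamma$. The points $\pi(\gamma_n)$ stay in one of these compact sets, and all their limit points lie in $\Pi_1(T,\gamma)$. So $\pi$ is continuous, and condition (5) of Theorem~\ref{T:main} holds.
\end{proof}

\begin{example}
Both the uniqueness for $p=1$ and the agreement of two exponents are needed. Let $X=\{1,2,3\}$ with the uniform measure.
\begin{enumerate}
\item Let $T=\{x_1+x_2\ge2x_3\}$, and let $\kappa=2h_3-h_1-h_2>0$. The majorant $h+(\kappa/2,\kappa/2,0)$ is a minimizer for every $p\in[1,\infty]$, and it is the only one for each $p>1$. But $\widehat T$ contains $\pm(1,-1,0)$ and not their minimum.
\item Let $T=\{2x_1+x_2\ge3x_3\}$, and let $\kappa=3h_3-2h_1-h_2>0$. The minimizer is unique for every $p\in[1,\infty]$. It is $h+(\kappa/2,0,0)$ for $p=1$ and $h+(\kappa/3,\kappa/3,0)$ for $p=\infty$. Here $\widehat T$ contains $\pm(1,-2,0)$ and not their minimum.
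\end{enumerate}
\end{example}

\begin{remark}
We have not decided whether \eqref{E:L} alone implies tropical convexity for every $X$ and every $T$. By Corollary~\ref{C:BM}, a counterexample would have to be nonseparable, with a projection that is not Borel measurable.
\end{remark}

\section{Closed Tropical Convex Sets}\label{S:closed}

\subsection{Luo's Conjecture}

\begin{theorem}\label{T:conj}
If $X$ is finite, every nonempty closed lower tropically convex set has property \eqref{E:L}. If $X$ is infinite, there is a nonempty closed lower tropically convex set $T\ne\TP(X)$ such that $\Pi_p(T,\gamma)=\emptyset$ for all $\gamma\notin T$ and all $p\in[1,\infty]$.
\end{theorem}

\begin{proof}
For finite $X$ every envelope is continuous, and Theorem~\ref{T:main} applies.

For infinite $X$, the compact space $\beta X$ has a non-isolated point $\xi$. Put
\[
\ell(f)=f(\xi)-\int f,\qquad T=\{[f]\mid\ell(f)\ge0\}.
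\]
The set $T$ is closed and contains $[0]$. It omits $[b]$ for any nonzero $b\ge0$ with $b(\xi)=0$. It is lower tropically convex, because $f(\xi)\le g(\xi)$ implies $\ell(\min(f,g))\ge\ell(f)$.

Let $\ell(h)<0$ and $h+u\in M_T(h)$. Then $u\geq0$ and $\ell(u)>0$, so $u(\xi)>0$. As $\xi$ is not isolated, $u(y)>0$ for some $y\ne\xi$. Choose a continuous $\varphi:\beta X\to[0,1]$ with $\varphi(\xi)=1$ and $\varphi(y)=0$. By \eqref{E:strict}, $\ell(\varphi u)>\ell(u)$, so $\theta=\ell(u)/\ell(\varphi u)$ lies in $(0,1)$. Now $h+\theta\varphi u\in M_T(h)$, and $\Vert\theta\varphi u\Vert_p<\Vert u\Vert_p$ for all $p\in[1,\infty]$. So no majorant of $h$ is a minimizer.
\end{proof}

\subsection{The Exact Substitute for Compactness}

\begin{definition}
A set $S\subseteq\TP(X)$ is \emph{lower equicontinuous} if for each $\xi\in\beta X$ and $\epsilon>0$ there is a neighborhood $U$ of $\xi$ such that $f(x)\ge f(\xi)-\epsilon$ for all $x\in U$ and $f\in\widehat S$.
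\end{definition}

This is a form of equi-lower semicontinuity \cite{DSW83}. By the Arzel\`a--Ascoli theorem, a closed bounded set $S$ is compact if and only if both $S$ and $-S$ are lower equicontinuous.

\begin{theorem}\label{T:half}
Let $T$ be nonempty, closed and lower tropically convex, and fix $p\in[1,\infty]$. The following are equivalent.
\begin{enumerate}
\item Every bounded subset of $T$ is lower equicontinuous.
\item Every nonempty closed lower tropically convex set $S\subseteq T$ has property \eqref{E:L}.
\item $\Pi_p(S,\gamma)\ne\emptyset$ for every nonempty bounded closed lower tropically convex set $S\subseteq T$ and every $\gamma\in T$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2): Fix $h$ and $g\in M_S(h)$. Since $\widehat S$ is stable under minima, $e_{S,h}$ is the infimum of the functions $f\in\widehat S$ with $h\le f\le g$. Their classes form a bounded set, which is lower equicontinuous. Hence $e_{S,h}$ is lower semicontinuous. As an infimum of continuous functions it is also upper semicontinuous. Now apply Theorem~\ref{T:main}.

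(2)$\Rightarrow$(3): This follows from Lemma~\ref{L:least}.

(3)$\Rightarrow$(1): Both conditions are invariant under translation, so assume $[0]\in T$. Suppose that a bounded set $B\subseteq T$ fails to be lower equicontinuous at $\xi_0$, for some $\epsilon>0$.

Put $g_0=0$. Given $g_n\in\widehat T$ with $g_n(\xi_0)=0$, the set $\{g_n>-2^{-n}\}$ is a neighborhood of $\xi_0$. So there are $x_n\in\beta X$ and $k_n\in\widehat B$ with
\[
g_n(x_n)>-2^{-n},\qquad k_n(\xi_0)=0,\qquad k_n(x_n)<-\epsilon.
\]
Put $g_{n+1}=\min(g_n,k_n)$. The sequence $(g_n)$ is decreasing and uniformly bounded, and $g_n(x_m)<-\epsilon$ for $m<n$. For $m\ge n$ we have $-2^{-m}<g_n(x_m)\le0$. So if $\xi$ is a cluster point of $(x_m)$, then $g_n(\xi)=0$ for all $n$.

The numbers $d_n=-\inf g_n$ increase to a finite limit $d\ge\epsilon$. Let $r=d-\epsilon/2$, and choose $N\geq1$ with $d_n\ge r+1/n$ for $n\ge N$. For these $n$ define
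\[
f_n=\min(0,\ g_n+d_n-r-1/n)\in\widehat T.
\]
Since $0\le d_n-r-1/n\le\epsilon/2$, we have
\begin{equation}\label{E:fn}
\sup f_n=f_n(\xi)=0,\qquad\inf f_n=-r-1/n,\qquad f_n(x_m)\le-\epsilon/2\ \ (m<n).
\end{equation}
Let $\widehat S$ be the uniform closure of the set of finite minima of functions $f_n+c_n$ with $c_n\in\R$. This defines a closed lower tropically convex set $S\subseteq T$. If such a finite minimum vanishes at $\xi$, then its least constant $c_n$ is $0$. It therefore lies above $-d$ and below one of the $f_n$. In particular $S$ is bounded. By \eqref{E:fn}, the distance from $[0]$ to $S$ is at most $r$.

Suppose that $\Vert[f]\Vert\le r$ for some $f\in\widehat S$, normalized by $f(\xi)=0$. Then $f$ is a uniform limit of finite minima $\phi_i$ with $\phi_i(\xi)=0$, and $\phi_i\le f_{n_i}$ for some $n_i$. We have $\inf\phi_i\le-r-1/n_i$, while $\inf\phi_i\to\inf f\ge-r$. Hence $n_i\to\infty$. By \eqref{E:fn}, $f(x_m)\le-\epsilon/2$ for every $m$, which contradicts $f(\xi)=0$.

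Thus $\Pi_\infty(S,[0])=\emptyset$. By Lemma~\ref{L:least}(1) and (2), $\Pi_p(S,[0])=\emptyset$ for all finite $p$ as well. So (3) fails.
\end{proof}

\begin{example}
Theorem~\ref{T:half} covers bounded noncompact sets over every infinite $X$. Choose $b_1,b_2,\ldots\in BC(X)$ with $b_n\geq0$, $\sup b_n=1$ and $b_mb_n=0$ for $m\ne n$. At each point of $\beta X$ all but at most one of these functions vanish, so $\{[b_n]\}$ is lower equicontinuous. The inequality $f(x)\ge f(\xi)-\epsilon$ passes to minima and to uniform limits. Hence the closed lower tropical convex hull of the $[b_n]$ is lower equicontinuous and has property \eqref{E:L}. It is not compact, since $\Vert[b_m]-[b_n]\Vert=2$ for $m\ne n$.
\end{example}

\subsection{Sets That Are Both Lower and Upper Tropically Convex}

Applying Theorem~\ref{T:half} to $T$ and $-T$, together with the Arzel\`a--Ascoli theorem, shows exactly where compactness is needed.

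\begin{corollary}
Let $T$ be nonempty, closed, and both lower and upper tropically convex. All nonempty closed lower tropically convex subsets of $T$ and of $-T$ have property \eqref{E:L} if and only if all closed bounded subsets of $T$ are compact.
\end{corollary}

For the tropical norm, on the other hand, closedness is enough in this setting. This extends the third part of \cite[Theorem~4.6]{Luo18}. The proof uses the standard successive truncation argument for sublattices.

\begin{proposition}\label{P:both}
Let $T$ be nonempty, closed, and both lower and upper tropically convex. For every $\gamma$, the set $\Pi_\infty(T,\gamma)$ is nonempty, closed, bounded, and both lower and upper tropically convex. If the lower and upper tropical projections of $\gamma$ exist, they coincide if and only if $\Pi_\infty(T,\gamma)$ is a singleton.
\end{proposition}

\begin{proof}
Let $\gamma=[h]$, and let $d$ be its distance to $T$. Choose $f_n\in\widehat T$ with $h\le f_n\le h+d+2^{-n}$. Put $g_1=f_1$ and
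\[
g_{n+1}=\max\bigl(g_n-2^{-n},\ \min(g_n,f_{n+1})\bigr)\in\widehat T.
\]
By induction, $h\le g_n\le h+d+2^{-n}$ and $\Vert g_{n+1}-g_n\Vert_\infty\le2^{-n}$. So $(g_n)$ converges to an element of $A=\{f\in\widehat T\mid h\le f\le h+d\}$. By Lemma~\ref{L:lift}, $A$ is in bijection with $\Pi_\infty(T,\gamma)$, which is therefore nonempty. It is the intersection of $T$ with a closed ball, and balls are tropically convex in both senses.

If the two projections exist, then by Lemma~\ref{L:least} and its upper version they are represented by the least and the greatest element of $A$. These coincide exactly when $A$ is a singleton.
\end{proof}

\end{document}
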